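\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Log-convex densities in weighted convex cones]{The log-convex density theorem in weighted convex cones, and a criterion for two radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a weight on a convex cone, homogeneous of degree $\alpha$, with $w^{1/\alpha}$ concave. We prove that balls centred at the vertex are isoperimetric for the density $e^{g(|x|)}w(x)$ whenever $g$ is convex and nondecreasing. This contains the inequality of Brock, Chiacchio and Mercaldo in the orthant, the isotropic inequality of Cabr\'e, Ros-Oton and Serra, and Chambers' log-convex density theorem. We also prove stability with the sharp exponent. These results follow from a criterion that allows different radial weights on perimeter and volume. For the perimeter weight $e^{\gamma|x|^2}$ the criterion gives the optimal volume weight on $\R^n$, which strengthens Borell's inequality.
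\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and let $\Sigma\subset\R^n$ be an open convex cone with vertex $0$; we allow $\Sigma=\R^n$. Let $w:\Sigma\to(0,\infty)$ be homogeneous of degree $\alpha\ge0$. We assume that $w^{1/\alpha}$ is concave if $\alpha>0$, and that $w$ is constant if $\alpha=0$. The basic example is $w=x_1^{k_1}\cdots x_n^{k_n}$ on the orthant, with $k_i\ge0$. Put
\[
m=n+\alpha-1\ge1,\qquad \omega=\Sigma\cap\mathbb S^{n-1},\qquad K_R=\Sigma\cap\{|x|<R\},
\]
and normalize $w$ so that $\int_\omega w=1$. For positive continuous functions $f,h$ on $(0,\infty)$ and measurable $E\subset\Sigma$, let
\[
P_f(E)=\int_{\partial^*E\cap\Sigma}f(|x|)\,w\,d\mathcal H^{n-1},\qquad
V_h(E)=\int_E h(|x|)\,w\,dx .
\]
We set $P_f(E)=\infty$ if $E$ does not have locally finite perimeter in $\Sigma\setminus\{0\}$. Sets are identified up to null sets. We say that \emph{centred balls are optimal for $(f,h)$} if, for every $R>0$, we have $V_h(K_R)<\infty$ and
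\begin{equation}\label{iso}
V_h(E)=V_h(K_R)\quad\Longrightarrow\quad P_f(E)\ge P_f(K_R).
\end{equation}

\subsection*{Known results}
For $f=h$, centred balls are known to be optimal in the following cases.
\begin{itemize}
\item $f=e^{\gamma r^2}$ with $\gamma\ge0$, and $w$ a monomial on the orthant. This is the main theorem of Brock, Chiacchio and Mercaldo \cite{BCM}. The case $\Sigma=\R^n$ goes back to Borell; see \cite{RCBM}.
\item $f=1$, for all $\Sigma$ and $w$ as above (Cabr\'e, Ros-Oton and Serra \cite{CRS}). Equality cases and sharp stability are in \cite{CGPRS}.
\item $f=e^g$ with $g$ smooth, even and convex, and $\Sigma=\R^n$, so that $w$ is constant (Chambers \cite{Ch}). McGillivray \cite{Mc1} removed the smoothness assumption in the plane. Fusco and La Manna \cite{FL} proved sharp stability on $\R^n$.
\end{itemize}
Bai and Xia \cite{BX} and Johne and Silini \cite{JS} recently proved Alexandrov-type theorems for closed hypersurfaces and radial densities, under an additional differential inequality on the density.

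For $f\ne h$ the most studied case is $f=r^k$, $h=r^l$. For $k>0$, Alvino, Brock, Chiacchio, Mercaldo and Posteraro proved \eqref{iso} when
\begin{equation}\label{old}
0<l+m+1\le\frac{(k+m)^3}{(k+m)^2-m^2/(m+1)},
\end{equation}
both on $\R^n$ \cite{A1} and for monomials on the orthant \cite[Theorem 7.4]{A2}. The unweighted plane was treated by McGillivray \cite{Mc2}. Very recently Fan, Li and Zhang \cite{FLZ} obtained the sharp symmetry range for the closely related $L^p$ Caffarelli--Kohn--Nirenberg inequalities on $\R^n$, using weighted rearrangement.

\subsection*{New results}
The first theorem contains the three inequalities in the list above.

\begin{theorem}\label{T1}
Let $g:[0,\infty)\to\R$ be convex and nondecreasing. Put $f=e^g$ and $\mu=V_f$.
\begin{enumerate}
\item[(a)] Centred balls are optimal for $(f,f)$.
\item[(b)] Let $m>1$ and $g\in C^2(0,\infty)$. If equality holds in \eqref{iso}, then $E=K_R$ or $E\subset\{x:g(|x|)=g(0)\}$.
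\item[(c)] Let $g\in C^2(0,\infty)$ and $g''(R)>0$. There is $\kappa>0$, depending only on $m,g,R$, such that
\[
P_f(E)-P_f(K_R)\ge\kappa\,\mu(E\triangle K_R)^2\qquad\text{whenever }\mu(E)=\mu(K_R).
\]
The exponent $2$ cannot be lowered.
\end{enumerate}
Conversely, suppose that $\Sigma$ contains a line, $g\in C[0,\infty)\cap C^2(0,\infty)$, and centred balls are optimal for $(e^g,e^g)$. Then $g$ is convex and nondecreasing.
\end{theorem}

The second theorem shows that the inequality of \cite{BCM} can be strengthened without changing its perimeter weight. To our knowledge it is new even for $\Sigma=\R^n$. We consider volume weights with
\begin{equation}\label{vol}
\int_0^1h(r)r^m\,dr<\infty,\qquad\int_1^\infty h(r)r^m\,dr=\infty .
\end{equation}

\begin{theorem}\label{T2}
Let $\gamma>0$, $0<p\le2$, and
\[
f(r)=e^{\gamma r^p},\qquad h_*(r)=(m+p\gamma r^p)^{1-1/p}\,e^{\gamma r^p}.
\]
Let $h\in C^2(0,\infty)$ be positive and satisfy \eqref{vol}. If $h/h_*$ is nonincreasing, then centred balls are optimal for $(f,h)$, and for $m>1$ they are the only optimal sets. If $\Sigma$ contains a line, this condition on $h$ is also necessary.

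Moreover, if $p=2$, $\mu=V_f$ and $\mu(E)=\mu(K_R)$, then
\begin{equation}\label{rem}
P_f(E)-P_f(K_R)\ge\sqrt{2\gamma}\int_{E\triangle K_R}\Bigl|\sqrt{m+2\gamma|x|^2}-\sqrt{m+2\gamma R^2}\Bigr|\,d\mu .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $k>0$ and $l+m+1>0$. If
\[
l+1\le k+\frac{m}{k+m},
\]
then centred balls are optimal for $(r^k,r^l)$, and for $m>1$ they are the only optimal sets. If $\Sigma$ contains a line, the condition is also necessary.
\end{theorem}

This range is strictly larger than \eqref{old} for every $k>0$. In view of \cite{Mc2,FLZ}, we claim no novelty for the case $\Sigma=\R^n$ of Theorem \ref{T3}. We do not claim that our conditions are necessary in cones that contain no line.

All three theorems follow from one criterion. Let $f,h\in C^2(0,\infty)$ be positive. Write $t=\log r$, denote $d/dt$ by a dot, and set
\begin{gather*}
A=r^mf(r),\qquad B=r^{m+1}h(r),\qquad b=\frac BA,\qquad a=\frac{\dot A}{A},\qquad c=\frac{\dot b}{b},\\
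\eta=a-mc,\qquad \sigma=m+\dot a-ac,\qquad \tau=\dot\eta+(m-1)c\eta .
\end{gather*}
These are functions of $t$, and $P_f(K_R)=A(\log R)$, $V_h(K_R)=\int_{-\infty}^{\log R}B$. We call $(f,h)$, or the triple $(m,A,B)$, \emph{admissible} if
\begin{enumerate}
\item[(A1)] $a>0$, $\log a$ is bounded on $(-\infty,0]$, and $A(t)\to\infty$ as $t\to\infty$;
\item[(A2)] $c\ge0$, $\eta\ge0$ and $0\le\sigma\le\tau$.
\end{enumerate}
In this case $A$ and $B$ are strictly increasing and integrable near $-\infty$, and $b$ is nondecreasing. The derivative of $b^{m-1}\eta$ is $b^{m-1}\tau\ge0$. Hence $\{\eta>0\}=(t_0,\infty)$ for some $t_0\in[-\infty,\infty]$.

\begin{theorem}\label{T4}
If $(f,h)$ is admissible, then centred balls are optimal for $(f,h)$. If $m>1$ and equality holds in \eqref{iso}, then $E=K_R$ or $E\subset\{|x|\le e^{t_0}\}$.
\end{theorem}

\subsection*{Method}
We first compare the angular weight with $\sin^{m-1}\theta$. In the plane this idea is used in \cite{BCM}; here it is carried out with the L\'evy--Gromov inequality. Then, as in \cite{Ch}, we study the generating curve of a symmetric minimizer. For integer $m$, the first step together with Chambers' theorem would already give Theorem \ref{T1}(a).

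The new ingredient is the identity \eqref{key}. It yields two monotone quantities along the curve, for every real $m>1$ and for two different weights. We use none of the Euclidean inequalities quoted above, so we also obtain a new, short proof of Chambers' inequality.

\section{Reduction to one variable}\label{S2}

In this section $A$ and $B$ need only be positive and continuous, with $A$ nondecreasing. Let
\[
\rho(\theta)=\frac{\sin^{m-1}\theta}{\int_0^\pi\sin^{m-1}}.
\]
Define $I=I_m$ on $[0,1]$ by $I(0)=I(1)=0$ and $I\bigl(\int_0^\theta\rho\bigr)=\rho(\theta)$ for $0<\theta<\pi$. This function is continuous if $m>1$.

We use the weighted L\'evy--Gromov inequality in the following form; see \cite{Mi}, and \cite{CM} for sets of finite perimeter. Let $(M,\mathbf g)$ be a compact connected Riemannian manifold of dimension $d$, with convex or empty boundary, and let $m>1$, $m\ge d$. Let $W^{m-d}$ be a probability density on $M$, with $W$ smooth and positive, such that
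\[
\operatorname{Ric}-(m-d)\frac{\nabla^2W}{W}\ge(m-1)\mathbf g .
\]
(For $m=d$, use normalized volume and omit the second term.) Then every set of measure $v$ has weighted perimeter at least $I(v)$ in the interior of $M$.

\begin{lemma}\label{link}
If $G$ has locally finite perimeter in $\omega$, then
$\int_{\partial^*G\cap\omega}w\,d\mathcal H^{n-2}\ge I\bigl(\int_Gw\bigr)$.
\end{lemma}

\begin{proof}
If $m=1$, then $w$ is constant and $\omega$ is the circle or an arc of length at most $\pi$, so the claim is clear. If $m>1$ and $\Sigma=\R^n$, then $\alpha=0$ and the quoted inequality applies directly.

Otherwise $\omega$ lies in an open hemisphere. By central projection, it is exhausted by smooth compact convex domains $M_j\subset\omega$. If $\alpha>0$, average $w^{1/\alpha}$ against a smooth probability density on $SO(n)$ supported near the identity. This approximates $w^{1/\alpha}$ uniformly on $M_j$ by smooth positive functions $W$ that are $1$-homogeneous and concave near $M_j$. On the sphere they satisfy $\nabla^2W\le-W\mathbf g$, so
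\[
\operatorname{Ric}-\alpha\frac{\nabla^2W}{W}\ge(n-2+\alpha)\mathbf g=(m-1)\mathbf g .
\]
If $\alpha=0$, no smoothing is needed. Apply the quoted inequality on $M_j$, remove the smoothing, and let $j\to\infty$.
\end{proof}

For $v\in BV_{\rm loc}(\R;[0,1])$, taken right-continuous, let $\mathfrak p_v$ be the total variation of the vector measure $(Dv,I(v)\,dt)$. Define
\[
\cP(v)=\int_\R A\,d\mathfrak p_v,\qquad \cV(v)=\int_\R Bv\,dt .
\]
Let $\cP_T(v)$ and $\cV_T(v)$ be the same integrals over $(T,\infty)$. For $E\subset\Sigma$ put
\[
v_E(t)=\int_\omega\chi_E(e^t\xi)\,w(\xi)\,d\xi .
\]

\begin{lemma}\label{slice}
If $P_f(E)<\infty$, then $v_E\in BV_{\rm loc}$, $\cV(v_E)=V_h(E)$ and $\cP(v_E)\le P_f(E)$.
\end{lemma}

\begin{proof}
Using $x=e^t\xi$, regard $E$ as a subset of $\R\times\omega$ with the product metric. Then $V_h(E)=\int_EBw$ and $P_f(E)=\int Aw\,d|D\chi_E|$. Let $U$ be a bounded open interval. The slicing formulas for sets of finite perimeter (\cite[\S3.11]{AFP}, \cite[Chapter 18]{Ma}) and Lemma \ref{link} give
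\[
|Dv_E|(U)\le\int_{U\times\omega}w\,d|D_t\chi_E|,\qquad
\int_UI(v_E)\,dt\le\int_{U\times\omega}w\,d|D_\xi\chi_E| .
\]
By Minkowski's inequality, the vector $\bigl(Dv_E(U),\int_UI(v_E)\bigr)$ has length at most $\int_{U\times\omega}w\,d|D\chi_E|$. Hence $\mathfrak p_{v_E}$ is bounded by the $t$-marginal of $w|D\chi_E|$. Integrating $A$ proves the claim.
\end{proof}

For $m>1$, consider the strip $\Omega=\R\times(0,\pi)$ with
\[
P(F)=\int_\Omega A\rho\,d|D\chi_F|,\qquad V(F)=\int_FB\rho\,dt\,d\theta .
\]
This is the special case $\Sigma=\{x_2>0\}\subset\R^2$, $w=\mathrm{const}\cdot x_2^{m-1}$, so Lemma \ref{slice} applies to it. The subgraph $F_v=\{(t,\theta):\int_0^\theta\rho<v(t)\}$ satisfies
\begin{equation}\label{sub}
V(F_v)=\cV(v),\qquad P(F_v)=\cP(v).
\end{equation}
Only $P(F_v)\le\cP(v)$ needs proof. For smooth $v$ with values in $(0,1)$ it is the formula for the length of a graph. In general, take mollifiers $\varphi_j$ and put $v_j=\frac1j+(1-\frac2j)\,v*\varphi_j$. Then
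\[
\mathfrak p_{v_j}\le\mathfrak p_v*\varphi_j+|I(v_j)-I(v)*\varphi_j|\,dt,
\]
and the last term tends to $0$ in $L^1_{\rm loc}$. Lower semicontinuity of perimeter on bounded parts of $\Omega$ gives \eqref{sub}. It follows that $\cP$ is lower semicontinuous in $L^1_{\rm loc}$ when $m>1$.

Now let $m\ge1$. If $\cP(v)<\infty$, then $v$ has finite variation near $+\infty$, so $v(+\infty)$ exists. Put
\[
\cC=\{v:\cP(v)<\infty,\ v(+\infty)=0\}.
\]
If $\int_0^\infty B=\infty$, then $\cC$ contains every $v$ for which $\cP(v)$ and $\cV(v)$ are finite. For $v\in\cC$ we have $v(T)\le|Dv|((T,\infty))$, hence
\begin{equation}\label{trace}
A(T)v(T)\le\cP_T(v).
\end{equation}
So if $v$ is continuous at $T$, the truncation $v^T=v\chi_{(-\infty,T)}$ satisfies
\begin{equation}\label{trunc}
\cP(v^T)=\cP(v)-\cP_T(v)+A(T)v(T)\le\cP(v).
\end{equation}

\section{Curves of constant weighted curvature}

Consider a curve in $\Omega$ with unit normal $(\cos\beta,\sin\beta)$ and arclength parameter $s$. In this section a prime denotes $d/ds$. The Euler--Lagrange equation of $P-HV$ is the system
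\begin{equation}\label{ode}
\begin{gathered}
t'=-\sin\beta,\qquad\theta'=\cos\beta,\\
\beta'=Hb(t)-a(t)\cos\beta-(m-1)\sin\beta\cot\theta .
\end{gathered}
\end{equation}

\begin{lemma}\label{main}
Let $m>1$, let $(m,A,B)$ be admissible, and let $H\in\R$. There is no maximal solution $(t,\theta,\beta):(s_-,s_+)\to\Omega\times\R$ of \eqref{ode} with both of the following properties:
\begin{enumerate}
\item[(i)] $0<\beta<\pi$ throughout;
\item[(ii)] $(t,\theta)\to(t_1,0)$ as $s\downarrow s_-$, where $t_1\in\R$ and $\eta(t_1)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there is such a solution. Put
\[
u=\cos\beta,\quad S=\sin\beta>0,\quad\lambda=S\cot\theta,\quad
\delta=\beta'-\lambda=Hb-au-m\lambda .
\]
Eliminating $\lambda$ gives
\begin{equation}\label{beta}
m\beta'=(m-1)\delta+Hb-au .
\end{equation}
Since $t<t_1$, the functions $a$ and $b$ are bounded along the solution. So are $c$ and $\eta$, which are nonnegative and satisfy $mc+\eta=a$. Because $m>1$,
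\begin{equation}\label{end}
\delta\sin^m\theta\to0\quad\text{whenever}\quad\sin\theta\to0 .
\end{equation}
This applies as $s\downarrow s_-$. It also applies as $s\uparrow s_+$ if $s_+<\infty$. Indeed, $t$ and $\theta$ then have finite limits and $\beta$ is bounded, so maximality forces $\sin\theta\to0$.

\medskip
\emph{Step 1: $u>0$ near $s_-$, and $H>0$.}
At a zero of $u$ we have $u'=(m-1)\cot\theta-Hb$, which is positive near $s_-$. So $u$ has a fixed nonzero sign near $s_-$. The sign is positive, because $\theta'=u$ and $\theta\to0$. Next,
\[
(S\sin^{m-1}\theta)'=u\,(Hb-au)\sin^{m-1}\theta .
\]
The function $S\sin^{m-1}\theta$ is positive and tends to $0$ at $s_-$. Its derivative is therefore positive at points arbitrarily close to $s_-$. At such a point $Hb>au>0$.

\medskip
\emph{Step 2: an identity.}
We have $u'=-S(\delta+\lambda)$ and
\[
\lambda'=u(\delta+\lambda)\cot\theta-\frac{uS}{\sin^2\theta}=u\delta\cot\theta-uS .
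\]
Therefore
\[
\delta'=-ScHb+S\dot au+aS(\delta+\lambda)-mu\delta\cot\theta+muS .
\]
Substituting $Hb=\delta+au+m\lambda$ gives
\begin{equation}\label{delta}
\delta'+mu\delta\cot\theta=S\bigl[\sigma u+(a-c)\delta+\eta\lambda\bigr].
\end{equation}
Let $\Phi\in C^1(-1,1)$, and put
\[
\Psi=1+\frac{d\Phi}{du},\qquad Y_\Phi=\bigl(\delta-\eta\,\Phi(u)\bigr)\sin^m\theta .
\]
Then $(\eta\Phi)'=-S\dot\eta\Phi-S\eta(\Psi-1)(\delta+\lambda)$. Combining this with \eqref{delta} and $a-c=\eta+(m-1)c$, we obtain
\begin{equation}\label{key}
\begin{aligned}
Y_\Phi'={}&S\bigl[(m-1)c+\eta\Psi\bigr]Y_\Phi\\
&+\Bigl\{S\bigl[\sigma u+\tau\Phi+\eta^2\Phi\Psi\bigr]
+\eta\bigl[S^2\Psi-mu\Phi\bigr]\cot\theta\Bigr\}\sin^m\theta .
\end{aligned}
\end{equation}

\medskip
\emph{Step 3: the arc on which $u>0$.}
Let $(s_-,s_1)$ be the maximal initial interval on which $u>0$. Choose
\[
\Phi(u)=(1-u^2)^{-m/2}\int_u^1(1-z^2)^{m/2}\,dz,\qquad Y=Y_\Phi .
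\]
Then $S^2\Psi=mu\Phi$, so the term containing $\cot\theta$ in \eqref{key} vanishes. For $0<u<1$ we have $0<\Phi\le1-u\le S^2$, and hence $0<\Psi\le m$. Thus on $(s_-,s_1)$,
\[
Y'=qY+Q,\qquad 0\le q\le CS,\qquad Q\ge0 .
\]
Also $Q>0$ near $s_-$, because $\eta(t_1)>0$. The integral $\int_{s_-}^sq$ is at most $C(t_1-t(s))$, so it is finite. By \eqref{end}, $Y\to0$ at $s_-$. Considering $Y\exp(-\int_{s_-}^sq)$, we see that $Y>0$ on $(s_-,s_1)$. Consequently $Y$ is nondecreasing there. Fix $s_0\in(s_-,s_1)$ and put $y_0=Y(s_0)$. Then
\begin{equation}\label{low}
\delta\ge Y\ge y_0>0\quad\text{on }[s_0,s_1).
\end{equation}

By \eqref{beta}, on this interval
\[
m\beta'\ge(m-1)y_0-\Bigl(\sup_{t\le t_1}a\Bigr)\theta' .
\]
Since $\beta$ and $\theta$ are bounded, $s_1<\infty$. If $s_1=s_+$, then \eqref{end} gives $Y\to0$ at $s_1$, contrary to \eqref{low}. Hence
\[
s_1<s_+,\qquad u(s_1)=0,\qquad\delta(s_1)>0 .
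\]

\medskip
\emph{Step 4: the arc on which $u<0$.}
Now choose $\Phi(u)=-u$, so that $\Psi=0$, and write $X=Y_\Phi$. The definition of $\delta$ and \eqref{key} give
\begin{align}
X&=(\delta+\eta u)\sin^m\theta=(Hb-mcu-m\lambda)\sin^m\theta,\label{X}\\
X'&=(m-1)cSX+\bigl\{-uS(\tau-\sigma)+m\eta u^2\cot\theta\bigr\}\sin^m\theta.\label{Xp}
\end{align}
We have $X(s_1)>0$, and $\beta'(s_1)>0$ by \eqref{beta}. So there is a maximal nonempty interval $(s_1,s_2)$ on which $u<0$ and $X>0$.

On this interval $\delta>-\eta u\ge0$. Hence $\beta'>0$ by \eqref{beta}, and $\theta'=u$ is negative and decreasing. It follows that $s_2<\infty$. As $s\uparrow s_2$, the function $u$ has a negative limit, $t$ has a finite limit, and $\theta$ decreases to some $\theta_2\in[0,\pi)$. Moreover $X\to0$ as $s\uparrow s_2$. This follows from the maximality of $s_2$ if $s_2<s_+$, and from \eqref{end} if $s_2=s_+$.

If $\theta_2\ge\pi/2$, then $\lambda\le0$ on $(s_1,s_2)$. By \eqref{X}, $X\ge Hb\sin^m\theta$, and the right side has a positive limit. If $\theta_2<\pi/2$, then \eqref{Xp} shows that the positive function $X$ is nondecreasing near $s_2$. Both cases contradict $X\to0$.
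\end{proof}

\section{Proof of Theorem \ref{T4}}

In this section $(m,A,B)$ is admissible. We first record a tail estimate for $m>1$. On $[0,\frac12]$ we have $v^{1-1/m}\le C_mI(v)$. The function $bA^{-1/m}$ is nonincreasing, since its logarithmic derivative is $-\eta/m$. Write
\[
Bv=bA^{-1/m}\cdot(Av)^{1/m}\cdot Av^{1-1/m}
\]
and use \eqref{trace}. For $v\in\cC$ with $v\le\frac12$ on $(T,\infty)$, this gives
\begin{equation}\label{tail}
\cV_T(v)\le C_m\,b(T)A(T)^{-1/m}\,\cP_T(v)^{1+1/m}.
\end{equation}

\begin{proposition}\label{min}
Let $m>1$ and $T_*\in\R$. Suppose that $v$ minimizes $\cP$ under the constraint $\cV(v)=\int_{-\infty}^{T_*}B$. Then $v=\chi_{(-\infty,T_*)}$, or $v=0$ on $(t_0,\infty)$.
\end{proposition}

\begin{proof}
By Lemma \ref{slice} and \eqref{sub}, the set $F=F_v$ minimizes $P$ among all subsets of $\Omega$ with the same volume $V$.

\medskip
\emph{Regularity.}
We use only standard interior regularity. Volume-fixing variations \cite[Lemma 17.21]{Ma}, supported in a small disc about a boundary point, change $V$ by any small amount $\varepsilon$ at a cost of at most $\Lambda|\varepsilon|$ in $P$. The densities are positive and $C^2$ in $\Omega$. Hence, locally in $\Omega$, the set $F$ minimizes Euclidean perimeter in discs of radius $r$ up to an error $Cr^2$.

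By Tamanini's theorem \cite{Ta}, $\Gamma=\Omega\cap\operatorname{spt}|D\chi_F|$ is an embedded $C^1$ curve, closed in $\Omega$, with $F$ locally on one side. The first variation formula gives \eqref{ode} in the weak sense for some constant $H$, and hence in the classical sense. Here $(\cos\beta,\sin\beta)$ is the outer normal. Since $\Gamma$ is closed in $\Omega$, each component is a maximal solution. Since $\chi_F$ is nonincreasing in $\theta$, we may take $0\le\beta\le\pi$.

Suppose that $\beta\in\{0,\pi\}$ at some point of a component. Then $\beta'=0$ there, so $Hb=a\cos\beta$ there. By uniqueness for \eqref{ode}, the component is a full segment $\{t\}\times(0,\pi)$. On every other component $0<\beta<\pi$.

\medskip
\emph{Boundedness.}
This is the usual truncation argument. For a.e.\ large $T$, compare $F$ with $F_{v^T}$ after restoring the lost volume in a fixed disc. By \eqref{trunc},
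\[
\cP_T(v)\le A(T)v(T)+\Lambda\cV_T(v).
\]
Since $v\in\cC$ and $\cP_T(v)\to0$, estimate \eqref{tail} gives $\Lambda\cV_T(v)\le\frac12\cP_T(v)$ for large $T$. Using \eqref{tail} again, and the fact that $b$ is nondecreasing, we get
\[
\cV_T(v)^{m/(m+1)}\le C_1A(T)v(T)\le-C_2\frac{d}{dT}\cV_T(v)
\]
for a.e.\ large $T$. Hence $\cV_T(v)=0$ for some finite $T$.

\medskip
\emph{The outermost part of $F$.}
Let $T=\max\operatorname{spt}v$. The volume constraint gives $T\ge T_*$. We may assume $T>t_0$. If $v(T-)=1$, then
\[
A(T)\le\cP(v)\le\cP(\chi_{(-\infty,T_*)})=A(T_*).
\]
So $T=T_*$, and the volume constraint gives $v=\chi_{(-\infty,T_*)}$.

It remains to exclude $v(T-)<1$. In that case there are $T_1\in(t_0,T)$ and $\theta_1<\pi$ such that the parts of $F$ and $\Gamma$ in $\{t>T_1\}$ lie in $\{t\le T,\ \theta\le\theta_1\}$. The set $F\cap\{t>T_1\}$ has positive measure, so some component of $\Gamma$ meets $\{t>T_1\}$. This component is not a full segment, so $0<\beta<\pi$ on it. It is therefore a graph $\theta=\vartheta(t)$ over an open interval with right endpoint $t_1\in(T_1,T]$.

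Since $F$ is a subgraph, $v(t)=\int_0^{\vartheta(t)}\rho$ on that interval. As $v\in BV_{\rm loc}$, the limit $\vartheta(t_1-)\in[0,\theta_1]$ exists. If it were positive, the point $(t_1,\vartheta(t_1-))$ would belong to the component, which is closed in $\Omega$. This is impossible, since $t<t_1$ on the component. Hence $\vartheta(t_1-)=0$. As $\eta(t_1)>0$, this contradicts Lemma \ref{main}.
\end{proof}

Define the increasing homeomorphism $J$ of $[0,\infty]$ by
\[
J\Bigl(\int_{-\infty}^TB\Bigr)=A(T).
\]
It is $C^1$ on $(0,\infty)$, and its derivative at $\int_{-\infty}^TB$ is $a(T)/b(T)>0$.

\begin{proposition}\label{ineq}
Let $m\ge1$. Then $\cP(v)\ge J(\cV(v))$ for every $v\in\cC$.
\end{proposition}

\begin{proof}
By \eqref{trunc} and monotone convergence, it suffices to treat functions $v$ that vanish near $+\infty$.

Suppose first that $m>1$, $\eta>0$ everywhere, and $\int_0^\infty\eta=\infty$. Then $bA^{-1/m}\to0$ at $+\infty$. Take a minimizing sequence $v_j$ for $\cP$ at a given finite positive volume. It is bounded in $BV_{\rm loc}$, so a subsequence converges in $L^1_{\rm loc}$. No volume is lost at $-\infty$, where $B$ is integrable. By \eqref{trace}, $v_j\le\frac12$ on a half-line $(T,\infty)$ independent of $j$. So \eqref{tail} shows that no volume is lost at $+\infty$. By lower semicontinuity the limit is a minimizer. By Proposition \ref{min} it is the indicator of a half-line. This proves the inequality in this case.

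In general, for $0<\varepsilon<1$ put
\[
m_\varepsilon=(1+\varepsilon)m,\qquad
A_\varepsilon=A^{1+\varepsilon}\exp\Bigl(\varepsilon\int_0^tb\Bigr),\qquad
B_\varepsilon=bA_\varepsilon .
\]
The functions $b$ and $c$ are unchanged, and
\begin{gather*}
a_\varepsilon=(1+\varepsilon)a+\varepsilon b,\qquad
\eta_\varepsilon=(1+\varepsilon)\eta+\varepsilon b,\\
\sigma_\varepsilon=(1+\varepsilon)\sigma,\qquad
\tau_\varepsilon\ge(1+\varepsilon)\tau .
\end{gather*}
So $(m_\varepsilon,A_\varepsilon,B_\varepsilon)$ is admissible and falls under the first case.

On each half-line $(-\infty,T]$, the function $A$ is integrable, $A_\varepsilon\le C_TA$, and $A_\varepsilon\to A$ as $\varepsilon\to0$. Also $I_{m_\varepsilon}\to I_m$ pointwise and boundedly. By dominated convergence, the corresponding functionals satisfy $\cP^\varepsilon(v)\to\cP(v)$ and $\cV^\varepsilon(v)\to\cV(v)$.

Take any $T$ with $\int_{-\infty}^TB<\cV(v)$. For small $\varepsilon$ we have $\int_{-\infty}^TB_\varepsilon<\cV^\varepsilon(v)$, so $\cP^\varepsilon(v)\ge A_\varepsilon(T)$. Hence $\cP(v)\ge A(T)$. Taking the supremum over such $T$ finishes the proof.
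\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $V_h(E)=V_h(K_R)$ and $P_f(E)<\infty$. Then $v_E\in\cC$, and
\[
P_f(E)\ge\cP(v_E)\ge J(V_h(K_R))=P_f(K_R).
\]
If equality holds, then $v_E$ minimizes $\cP$ at its volume. For $m>1$, Proposition \ref{min} gives the stated alternatives.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

We need two standard observations. For power weights, compare \cite[Lemma 3.2 and Theorem 4.1]{A1}.

\begin{lemma}\label{bath}
Let $(f,h_*)$ be admissible, with associated function $J_*$. Let $\psi$ be positive, continuous and nondecreasing, and suppose that $h=h_*/\psi$ satisfies \eqref{vol}. If $V_h(E)=V_h(K_R)$, then
\[
P_f(E)\ge J_*\bigl(V_{h_*}(K_R)+\Delta\bigr),\qquad
\Delta=\int_{E\triangle K_R}\bigl|\psi(|x|)-\psi(R)\bigr|\,dV_h .
\]
In particular $P_f(E)\ge P_f(K_R)$, and equality implies $V_{h_*}(E)=V_{h_*}(K_R)$.
\end{lemma}

\begin{proof}
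We may assume $P_f(E)<\infty$. Then $v_E\in\cC$ by \eqref{vol}, and
\[
V_{h_*}(E)-V_{h_*}(K_R)=\int\bigl(\psi(|x|)-\psi(R)\bigr)(\chi_E-\chi_{K_R})\,dV_h=\Delta .
\]
Apply Lemma \ref{slice} and Proposition \ref{ineq} to $(f,h_*)$.
\end{proof}

\begin{lemma}\label{nec}
Suppose that $\Sigma$ contains a line, $f,h\in C^2(0,\infty)$, and centred balls are optimal for $(f,h)$. Then $\sigma\ge0$.
\end{lemma}

\begin{proof}
We may assume that the line has direction $e_1$. Then $\Sigma$ is invariant under translations along $e_1$. So is $w$, because a positive concave function on a line is constant. Hence the angle $\theta$ between $\xi\in\omega$ and $e_1$ has distribution $\rho\,d\theta$ under $w\,d\xi$. Note that $\int\rho\cos\theta=0$ and $\int\rho\cos^2\theta=1/(m+1)$.

Fix $T$, and let $E_\varepsilon=\{t<T+\varepsilon\cos\theta+d_\varepsilon\}$. Choose $d_\varepsilon$ so that $V_h(E_\varepsilon)$ does not depend on $\varepsilon$. Then
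\[
d_\varepsilon=-\frac{(a+c)(T)}{2(m+1)}\,\varepsilon^2+o(\varepsilon^2).
\]
Since $\ddot A=(\dot a+a^2)A$, Taylor's formula gives
\begin{align*}
P_f(E_\varepsilon)&=\int_0^\pi A(T+\varepsilon\cos\theta+d_\varepsilon)\sqrt{1+\varepsilon^2\sin^2\theta}\;\rho\,d\theta\\
&=A(T)\Bigl(1+\frac{\sigma(T)}{2(m+1)}\,\varepsilon^2\Bigr)+o(\varepsilon^2).
\end{align*}
Hence $\sigma(T)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here a prime denotes $d/dr$. For $g\in C^2(0,\infty)$ and $f=h=e^g$ we have
\[
a=m+rg',\quad c=1,\quad\eta=rg',\quad\sigma=r^2g'',\quad\tau=\sigma+mrg' .
\]
So the pair is admissible, and Theorem \ref{T4} gives (a) and (b) for such $g$.

For general $g$, put $g_j(r)=\int g(r+s)\varphi_j(s)\,ds$, with mollifiers $\varphi_j$ supported in $(0,1/j)$. These functions are smooth, convex and nondecreasing, and they converge to $g$ uniformly on bounded sets. So the inequality of Proposition \ref{ineq} passes from $g_j$ to $g$ for every $v\in\cC$ that vanishes near $+\infty$. By \eqref{trunc} it holds on all of $\cC$. Lemma \ref{slice} now gives (a).

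For (c), choose $0\le\zeta\in C_c^\infty(\R)$ with $\zeta(\log R)>0$ and support in the open set $\{t:g''(e^t)>0\}$. Put
\[
\psi(r)=\exp\Bigl(\varepsilon\int_{-\infty}^{\log r}\zeta\Bigr),\qquad h_*=\psi f .
\]
Passing from $(f,f)$ to $(f,h_*)$ leaves $a$ unchanged and replaces $c=1$ by $1+\varepsilon\zeta$. On $\operatorname{spt}\zeta$ both $g'$ and $g''$ are positive, so all the inequalities in (A2) are strict there when $\varepsilon=0$. We can therefore fix $\varepsilon>0$ such that $(f,h_*)$ is admissible.

Let $M(r)=\mu(K_r)$. Since $\psi$ is nondecreasing and $\psi'(R)>0$, there is $\kappa_1>0$ with
\[
\psi(R)-\psi(r)\ge\kappa_1\bigl(M(R)-M(r)\bigr)\qquad(0<r\le R).
\]
The map $x\mapsto M(|x|)$ pushes $\mu$ forward to Lebesgue measure. Put $d=\mu(K_R\setminus E)=\frac12\mu(E\triangle K_R)$. In Lemma \ref{bath} we then have
\[
\Delta\ge\kappa_1\int_{K_R\setminus E}\bigl(M(R)-M(|x|)\bigr)\,d\mu\ge\frac{\kappa_1d^2}{2}.
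\]
Now $d\le M(R)$, and $J_*'$ has a positive lower bound on compact subsets of $(0,\infty)$. This proves the inequality in (c). All choices depended only on $m$, $g$ and $R$.

To see that the exponent is sharp, take $0\ne\varphi\in C_c^\infty(\omega)$ with $\int_\omega\varphi w=0$. Consider the sets $\{t<\log R+\varepsilon\varphi(\xi)+d_\varepsilon\}$, where $d_\varepsilon=O(\varepsilon^2)$ restores the volume. Their perimeter exceeds $P_f(K_R)$ by $O(\varepsilon^2)$. Their symmetric difference with $K_R$ has measure comparable to $|\varepsilon|$.

For the converse, Lemma \ref{nec} gives $g''\ge0$. With $e_1$ as in that lemma and $z\ge0$,
\[
\lim_{\varepsilon\to0}\frac{P_f(ze_1+K_\varepsilon)^{m+1}}{V_f(ze_1+K_\varepsilon)^m}=(m+1)^me^{g(z)} .
\]
Optimality of small centred balls gives $g(z)\ge g(0)$ for all $z$. A convex function with this property is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
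Put $z=p\gamma r^p$, so that $\dot z=pz$. For the pair $(f,h_*)$,
\begin{gather*}
a=m+z,\qquad b=r(m+z)^{1-1/p},\qquad c=\frac{m+pz}{m+z},\\
\sigma=0,\qquad\eta=\frac{z}{m+z}\bigl(z+(2-p)m\bigr).
\end{gather*}
The function $\eta$ is positive and increasing. So $\tau\ge0$, and the pair is admissible with $t_0=-\infty$. Optimality and uniqueness follow from Lemma \ref{bath}, with $\psi=h_*/h$, and Theorem \ref{T4}.

For the pair $(f,h)$ one has $\sigma=a\,\frac{d}{dt}\log(h_*/h)$. So necessity follows from Lemma \ref{nec}.

Finally let $p=2$ and $h=f$. Then $\psi=\sqrt{m+2\gamma r^2}$, and
\[
J_*'=\frac ab=\frac{\sqrt{m+2\gamma r^2}}{r}\ge\sqrt{2\gamma}.
\]
Thus Lemma \ref{bath} gives \eqref{rem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $(r^k,r^l)$ we have $a=k+m$, $c=l+1-k$ and $\sigma=m-ac$. Necessity follows from Lemma \ref{nec}.

For $l_*=k-1+m/(k+m)$ we get $c=m/a$, $\sigma=0$, $\eta=a-m^2/a>0$ and $\tau=(m-1)c\eta\ge0$. So $(r^k,r^{l_*})$ is admissible with $t_0=-\infty$. For $-m-1<l\le l_*$, apply Lemma \ref{bath} with $\psi=r^{l_*-l}$, and then Theorem \ref{T4} for uniqueness.
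\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M. R. Posteraro, \emph{Some isoperimetric inequalities on $\R^N$ with respect to weights $|x|^\alpha$}, J. Math. Anal. Appl. 451 (2017); arXiv:1606.02195.

\bibitem{A2} A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M. R. Posteraro, \emph{The isoperimetric problem for a class of non-radial weights and applications}, arXiv:1805.02518.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BX} J. Bai, C. Xia, \emph{An Alexandrov-type theorem in warped product manifolds with radial density}, arXiv:2608.08548.

\bibitem{BCM} F. Brock, F. Chiacchio, A. Mercaldo, \emph{A weighted isoperimetric inequality in a wedge}, arXiv:1210.1432; published as \emph{A weighted isoperimetric inequality in an orthant}, Potential Anal. 41 (2014).

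\bibitem{CRS} X. Cabr\'e, X. Ros-Oton, J. Serra, \emph{Sharp isoperimetric inequalities via the ABP method}, J. Eur. Math. Soc. 18 (2016).

\bibitem{CM} F. Cavalletti, A. Mondino, \emph{Isoperimetric inequalities for finite perimeter sets under lower Ricci curvature bounds}, Rend. Lincei Mat. Appl. 29 (2018).

\bibitem{Ch} G. R. Chambers, \emph{Proof of the Log-Convex Density Conjecture}, J. Eur. Math. Soc. 21 (2019); arXiv:1311.4012.

\bibitem{CGPRS} E. Cinti, F. Glaudo, A. Pratelli, X. Ros-Oton, J. Serra, \emph{Sharp quantitative stability for isoperimetric inequalities with homogeneous weights}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Symmetry and symmetry breaking for the general-$p$ Caffarelli--Kohn--Nirenberg inequality}, arXiv:2611.38792.

\bibitem{FL} N. Fusco, D. A. La Manna, \emph{Some weighted isoperimetric inequalities in quantitative form}, arXiv:2207.06250.

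\bibitem{JS} F. Johne, L. Silini, \emph{Alexandrov Theorem for constant weighted mean curvature surfaces}, arXiv:2608.05119.

\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mc1} I. McGillivray, \emph{An isoperimetric inequality in the plane with a log-convex density}, arXiv:1612.07052.

\bibitem{Mc2} I. McGillivray, \emph{Some isoperimetric inequalities in the plane with radial power weights}, arXiv:2104.01961.

\bibitem{Mi} E. Milman, \emph{Sharp isoperimetric inequalities and model spaces for the curvature-dimension-diameter condition}, J. Eur. Math. Soc. 17 (2015).

\bibitem{RCBM} C. Rosales, A. Ca\~nete, V. Bayle, F. Morgan, \emph{On the isoperimetric problem in Euclidean space with density}, Calc. Var. Partial Differential Equations 31 (2008), 27--46.

\bibitem{Ta} I. Tamanini, \emph{Boundaries of Caccioppoli sets with H\"older-continuous normal vector}, J. Reine Angew. Math. 334 (1982), 27--39.

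\end{thebibliography}

\end{document}
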